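\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\noindent{\bf Proof.}}{$\quad\Box$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Homogeneity properties and clopen types in compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in $ZFC$ a compact zero-dimensional space which is $B$-homogeneous but not $h$-homogeneous. This answers a question of Matveev, for which de la Vega had given a counterexample under $\Diamond$. The homeomorphism types of the non-empty clopen subsets of an infinite $B$-homogeneous compact zero-dimensional space form an abelian group, which is trivial exactly when the space is $h$-homogeneous. We show that every abelian group $A$ arises in this way. The space can be given any weight $\kappa\geq|A|+\aleph_1$, or it can be made homogeneous. Under $\Diamond$, every $A$ of size at most $\aleph_1$ comes from a compact $S$-space without non-trivial convergent sequences.
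\end{abstract}

\section{Introduction}

By a {\it Boolean space} we mean a non-empty compact zero-dimensional Hausdorff space. Such a space is {\it homogeneous} if its autohomeomorphisms act transitively on it, and $h${\it -homogeneous} if all its non-empty clopen subsets are homeomorphic. It is $B${\it -homogeneous} if it has a base whose members are all images of one another under autohomeomorphisms. It is {\it dyadic} if it is a continuous image of a Cantor cube, and it is a {\it Fedorchuk space} (after \cite{fed}) if it is infinite, hereditarily separable and without non-trivial convergent sequences.

Terada \cite{ter} showed that a non-pseudocompact zero-dimensional space with a $\pi$-base of clopen copies of itself is $h$-homogeneous. Matveev \cite{mat} showed that first-countable $B$-homogeneous Boolean spaces are $h$-homogeneous (see \cite{gs} for related results), and asked whether first countability can be dropped. De la Vega \cite{dlv} used $\Diamond$ to build a Fedorchuk space which is a counterexample. He pointed out that there is no hereditarily separable counterexample under $MA+\neg CH$, and left open whether there is any counterexample in $ZFC$. We know of no later answer.

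Here we give a counterexample in $ZFC$, and we determine all the ways in which $h$-homogeneity can fail. If $X$ is an infinite $B$-homogeneous Boolean space, the homeomorphism types of its non-empty clopen subsets form an abelian group $\Gamma(X)$ under topological sum. Matveev's question is whether $\Gamma(X)$ is always trivial. We prove that $\Gamma(X)$ can be any abelian group $A$, with any element of $A$ as the type of $X$. This can be done with $X$ dyadic of any weight $\kappa\geq|A|+\aleph_1$, and no other weight is possible when $A\neq0$. It can also be done with $X$ dyadic and homogeneous. Finally, under $\Diamond$ the groups of $B$-homogeneous Fedorchuk spaces are exactly the abelian groups of size at most $\aleph_1$.

The $ZFC$ spaces are quotients of Cantor cubes carrying an $A$-valued measure. They are obtained by collapsing certain coordinates over certain closed sets, which we call markers. The markers can be recognized from the topology of the quotient, and their pattern forces every autohomeomorphism to preserve the measure, so nothing has to be guessed. Collapsing a factor over a closed set is an instance of Milovich's amalgams \cite{mil}, and homogeneous dyadic Boolean spaces other than cubes go back to Pashenkov \cite{pas}. The plan of lifting a group through an inverse limit of length $\omega_1$, using one family of new coordinates for each group element, comes from \cite{kun} and \cite{dlv}. Section \ref{terms} contains the facts we need about $\Gamma(X)$ and about measures. Section \ref{lifting} describes one step of the inverse limit. In Section \ref{main} we build the limit and analyze its autohomeomorphisms. The theorems are stated and deduced in Section \ref{apps}; only the last of them relies on the construction in \cite{dlv}.

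\section{General Facts and Terminology}\label{terms}

We write $C$ for the Cantor set and $Hom(X)$ for the group of autohomeomorphisms of $X$. Let $X$ be a Boolean space and let $G$ be a group acting on $X$ by homeomorphisms.

\begin{definition}
Clopen sets $U,V\subseteq X$ are $G$-{\it equivalent} if there are finite clopen partitions $U=\bigsqcup U_i$, $V=\bigsqcup V_i$ and $g_i\in G$ with $g_iU_i=V_i$. The space $X$ is $G$-{\it compressible} if it is infinite and every non-empty clopen set has a clopen subset which is $G$-equivalent to $X$.
\end{definition}

The next observation is a version of Cuntz's description of $K_0$ for purely infinite simple algebras \cite{cun}.

\begin{lemma}\label{group}
If $X$ is $G$-compressible, then the $G$-equivalence classes $[U]$ of non-empty clopen sets form an abelian group $\Gamma(X,G)$, in which $[U]+[V]=[U\cup V]$ for disjoint $U$ and $V$.
\end{lemma}

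\begin{proof}
Since $X$ has no isolated points, any finitely many classes have disjoint representatives. So the classes form a commutative semigroup. Given non-empty clopen $U$ and $V$, some proper clopen subset of $V$ is equivalent to $U$, and the rest of $V$ solves the equation $[U]+x=[V]$. A commutative semigroup in which all such equations are solvable is a group.
\end{proof}

We put $[\emptyset]=0$. Note that every non-empty clopen set contains a non-empty representative of every class.

\begin{lemma}\label{bhom}
For an infinite Boolean space $X$ the following are equivalent: (a) $X$ is $B$-homogeneous; (b) every non-empty clopen subset of $X$ contains a clopen copy of $X$; (c) $X$ is $Hom(X)$-compressible. If they hold, then two non-empty clopen sets are $Hom(X)$-equivalent if and only if they are homeomorphic.
\end{lemma}

\begin{proof}
Each of the three conditions rules out isolated points. Assume (a) and fix a base witnessing it. There is a finite clopen partition of $X$, say into $k$ pieces, each contained in a member of the base. Every non-empty clopen set contains $k$ disjoint members of the base, so (c) holds.

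Assume (c). The non-empty proper clopen sets of class $0$ are homeomorphic to each other, and so are their complements. Hence they are images of one another under autohomeomorphisms. They form a base: if $x\in W\subsetneq V\subsetneq X$ with $W,V$ clopen, add to $W$ a subset of $V\setminus W$ of class $-[W]$. So (a) holds, and (b) is clear.

A homeomorphism between disjoint clopen sets extends to an involution of $X$. If (b) holds and $V$ is the disjoint union of non-empty clopen sets $V_1$ and $V_2$, we can therefore move $X\setminus V_1$ into $V_1$, and $V_1$ into $V_2$, by autohomeomorphisms. This gives (c). The same remark proves the last assertion, once the two sets are replaced by disjoint equivalent ones.
\end{proof}

For such $X$ we write $\Gamma(X)=\Gamma(X,Hom(X))$. A {\it measure} on $X$ is a finitely additive function from the clopen subsets of $X$ to an abelian group $A$. If $X$ is $G$-compressible, a $G$-invariant measure induces a homomorphism $\Gamma(X,G)\rightarrow A$.

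\begin{definition}
A measure $\mu$ with values in $A$ {\it classifies} $(X,G)$ if $X$ is $G$-compressible, $\mu$ is $G$-invariant, and the induced map $\Gamma(X,G)\rightarrow A$ is an isomorphism.
\end{definition}

\begin{lemma}\label{crit}
Suppose that $\mu$ classifies $(X,G)$ and that every autohomeomorphism of $X$ preserves $\mu$. Then for each $a\in A$ there is a $B$-homogeneous clopen $X_a\subseteq X$, containing a clopen copy of $X$, and an isomorphism $\Gamma(X_a)\rightarrow A$ which sends $[X_a]$ to $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{bhom}, non-empty clopen subsets of $X$ are homeomorphic if and only if they have the same measure. Let $X_a$ be any non-empty clopen set of measure $a$. It satisfies condition (b) of that lemma, and $\mu$ gives the isomorphism.
\end{proof}

\begin{definition}
A measure on $C$ with values in a countable abelian group $M$ is {\it rich} if every non-empty clopen set has non-empty clopen subsets of every measure in $M$.
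\end{definition}

Rich measures behave like Akin's good measures \cite{aki}, for the same back-and-forth reason.

\begin{lemma}\label{rich}
Let $M$ be a countable abelian group.

(a) There is a rich $M$-valued measure on $C$ with any given total mass.

(b) If $m,m'$ are rich $M$-valued measures with the same total mass and $x,x'\in C$, then some autohomeomorphism of $C$ carries $m$ to $m'$ and $x$ to $x'$.

(c) Suppose that $G$ preserves a rich measure $m$, and that each non-empty proper clopen set can be mapped by an element of $G$ onto each other such set of the same measure. Then $m$ classifies $(C,G)$.
\end{lemma}

\begin{proof}
For (a), let $\langle a_n:n\in\omega\rangle$ list each element of $M$ infinitely often. For $\sigma\in2^n$ give the cylinder of $\sigma^\frown0$ measure $a_n$; additivity determines the remaining values.

For (b), suppose that $U,U'$ are non-empty clopen sets with $m(U)=m'(U')$, and that $U$ is partitioned into non-empty clopen sets $U_1,\dots,U_k$. Choose $k-1$ disjoint non-empty clopen subsets of $U'$ missing any given point of $U'$, shrink them so that their measures are $m(U_1),\dots,m(U_{k-1})$, and let the last piece be what remains of $U'$. This matches the partition of $U$ and puts the given point in the last piece. Going back and forth yields the homeomorphism.

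For (c), if two non-empty clopen sets have the same measure, split each into two non-empty pieces with matching measures. The pieces are proper subsets of $C$, so the two sets are $G$-equivalent. Richness gives compressibility and surjectivity.
\end{proof}

The restriction of a rich measure to a non-empty clopen set is rich. Hence, by (b), the hypothesis of (c) holds for the group of all $m$-preserving autohomeomorphisms, and so also for a countable subgroup of it. The next lemma provides the first space of our inverse limit.

\begin{lemma}\label{start}
For every abelian group $A$ there is a Cantor cube $K$ of weight at most $|A|+\aleph_0$ and an $A$-valued measure $\mu_0$ on $K$ such that the group $G^*$ of $\mu_0$-preserving autohomeomorphisms is transitive and $\mu_0$ classifies $(K,G^*)$. Moreover $\mu_0$ classifies $(K,G_0)$ for some $G_0\leq G^*$ of size at most $|A|+\aleph_0$.
\end{lemma}

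\begin{proof}
Make $R=\Z\oplus A^2$ a commutative ring with unit $1\in\Z$ by declaring all products of two elements of $A^2$ to be $0$. Fix a rich $\Z^2$-valued measure $(\sigma,\tau)$ on $C$ of total mass $(1,0)$. On $D=C^{A^2}$ define an $R$-valued product measure by
$$\rho\Big(\prod_{v\in A^2}V_v\Big)=\prod_{v\in A^2}\big(\sigma(V_v)+\tau(V_v)v\big),$$
where all but finitely many $V_v$ equal $C$. By Lemma \ref{rich}(b), applied in each coordinate, the group $G_D$ of $\rho$-preserving autohomeomorphisms is transitive. If $F\subseteq A^2$ is finite and non-empty, the measure induced on $C^F$ is a rich $(\Z\oplus\langle F\rangle)$-valued measure. Indeed, every non-empty box contains non-empty boxes of measure $n$ and of measure $1+\sum_{v\in F}n_vv$, for any integers $n$ and $n_v$, and we may take the union of two disjoint such boxes. It follows that $\rho$ classifies $(D,G_D)$.

Let $\lambda$ be a rich $\Z^2$-valued measure on $C$ of total mass $0$. Regard elements of $\Z^2$ as rows and elements of $A^2$ as columns. Put $K=C\times D$ and
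$$\mu_0(U\times V)=\lambda(U)\,v,\qquad\mbox{where }\rho(V)=(n,v).$$
The group $G^*$ contains the product of any $\lambda$-preserving map with any $\rho$-preserving map. So $G^*$ is transitive, $K$ is $G^*$-compressible, and there is a biadditive map $\langle\cdot,\cdot\rangle:\Z^2\times R\rightarrow\Gamma(K,G^*)$ with $[U\times V]=\langle\lambda(U),\rho(V)\rangle$.

Let $\gamma\in SL_2(\Z)$. By Lemma \ref{rich}(b) there is $f\in Hom(C)$ with $\lambda(fU)=\lambda(U)\gamma^{-1}$ for all $U$. The permutation $v\mapsto\gamma v$ of the coordinates gives $f'\in Hom(D)$ which changes the measure $(n,v)$ of any clopen set to $(n,\gamma v)$. Then $f\times f'\in G^*$, and therefore
$$\langle w\gamma,(n,v)\rangle=\langle w,(n,\gamma v)\rangle.$$
The rows $w\gamma-w$ generate $\Z^2$, so taking $v=0$ shows that $\langle w,(n,0)\rangle=0$ for all $w$ and $n$. For $n=0$ both sides are additive in $\gamma$, and $SL_2(\Z)$ spans the group of all $2\times2$ integer matrices, so the identity holds for all such matrices. Applying it to the row $(1,0)$ and the matrix with rows $w$ and $0$, we see that $\langle w,(n,v)\rangle=\varphi(wv)$, where $\varphi(a)=\langle(1,0),(0,\binom{a}{0})\rangle$. Hence $[W]=\varphi(\mu_0(W))$ for every clopen $W\subseteq K$. Since $\mu_0$ takes all values in $A$, it classifies $(K,G^*)$.

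To get $G_0$, choose finitely many witnesses for each pair of $G^*$-equivalent clopen sets.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{diamond}. It is a measure-preserving form of a lemma of Kunen \cite[Lemma 6.4]{kun}, as used in \cite{dlv}.

\begin{lemma}\label{free}
Suppose that a countable group $G\leq Hom(C)$ acts freely and preserves a rich measure $m$. Then there is a countable $G'$ with $G\leq G'\leq Hom(C)$ such that $G'$ acts freely and $m$ classifies $(C,G')$.
\end{lemma}

\begin{proof}
Let $U,V$ be non-empty proper clopen sets of the same measure. By Lemma \ref{rich}(c) and a countable iteration, it is enough to find an $m$-preserving $f$ such that $fU=V$ and $\langle G,f\rangle$ acts freely. The $m$-preserving autohomeomorphisms form a Polish group, in which the condition $fU=V$ defines a non-empty open set. Every element of $G*\langle t\rangle$ is conjugate either to an element of $G$ or to a word
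$$w=g_kt^{\varepsilon_k}\cdots g_1t^{\varepsilon_1},$$
where $k\geq1$, $\varepsilon_i=\pm1$, and $g_i\neq e$ whenever $\varepsilon_{i+1}=-\varepsilon_i$ (indices modulo $k$). The set of $f$ for which $w(f)$ has no fixed point is open. By Baire's theorem it suffices to show that it is dense.

Fix an $m$-preserving $f_0$ and a finite partition ${\cal P}^+$ of $C$ into non-empty clopen sets, and let ${\cal P}^-=f_0{\cal P}^+$. Put $\Phi=\{e,g_1^{\pm1},\dots,g_k^{\pm1}\}$. For $\varepsilon=\pm$, $Q\in{\cal P}^\varepsilon$ and $j\in\Z/(k+1)$, choose non-empty clopen sets $N(\varepsilon,Q,j)\subseteq f_0^\varepsilon Q$ so that the sets $gN(\varepsilon,Q,j)$ are pairwise disjoint for distinct quadruples $(g,\varepsilon,Q,j)$ with $g\in\Phi$. Since $G$ acts freely, small neighborhoods of points in distinct orbits will do. Let $N^\varepsilon=\bigcup_{Q,j}N(\varepsilon,Q,j)$. Let $\chi:C\rightarrow\Z/(k+1)$ take the value $j$ on each $gN(\varepsilon,Q,j)$ and the value $0$ elsewhere.

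For $Q\in{\cal P}^+$ we define $f:Q\rightarrow f_0Q$, using Lemma \ref{rich}(b) to preserve $m$ on each piece. For each $j$, let $f$ map $(Q\setminus N^-)\cap\chi^{-1}(j)$ onto a proper clopen subset of $N(+,Q,j+1)$, and let $f^{-1}$ map $(f_0Q\setminus N^+)\cap\chi^{-1}(j)$ onto a proper clopen subset of $N(-,f_0Q,j+1)$. What remains of $Q$ and of $f_0Q$ is non-empty and of equal measure, and we match the two remainders. Then $fQ=f_0Q$ for all $Q\in{\cal P}^+$, and
$$x\notin N^{-\varepsilon}\quad\Longrightarrow\quad f^\varepsilon x\in N^\varepsilon\mbox{ and }\chi(f^\varepsilon x)=\chi(x)+1.\eqno(*)$$

A fixed point of $w(f)$ gives a cycle $y_i=f^{\varepsilon_i}x_i$, $x_{i+1}=g_iy_i$. Suppose that some $y_i\in N^{\varepsilon_i}$. Then $\chi(x_{i+1})=\chi(y_i)$, and $x_{i+1}\notin N^{-\varepsilon_{i+1}}$ by the form of $w$. By $(*)$, $y_{i+1}\in N^{\varepsilon_{i+1}}$ and $\chi(y_{i+1})=\chi(y_i)+1$. Going around the cycle gives $k=0$ in $\Z/(k+1)$, which is false. If instead $y_i\notin N^{\varepsilon_i}$ for all $i$, then $(*)$ gives $x_i\in N^{-\varepsilon_i}$ and $\chi(x_i)=\chi(y_i)+1$ for all $i$. Hence $\chi(x_i)=\chi(x_{i+1})+1$ for all $i$, with the same contradiction.
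\end{proof}

\section{Lifting Homeomorphisms}\label{lifting}

Fix an abelian group $A$ and a cardinal $\kappa\geq|A|+\aleph_1$. Let $Y$ be a Cantor set with a rich $\Z$-valued measure $\nu$ of total mass $1$, and fix a point $o\in Y$. We carry out two versions of the construction at once.

In the {\it small version}, $H$ is a countable group such that $\nu$ classifies $(Y,H)$, and for a set $J$ we let $H^{(J)}$ be the group of finitely supported elements of $H^J$. In the {\it large version}, $H$ is the group of all $\nu$-preserving autohomeomorphisms of $Y$, which is transitive, and $H^{(J)}=H^J$. In both versions the orbit $Ho$ is dense in $Y$, by compressibility. We call $p\in Y^J$ {\it admissible} if it is in the $H^{(J)}$-orbit of the constant function $o$.

\begin{definition}
A {\it stage} $(P,\mu,\sim,G)$ consists of a Cantor cube $P$, an $A$-valued measure $\mu$ on $P$, an equivalence relation $\sim$ on $P$ such that the saturated clopen sets separate inequivalent points, and a group $G$ of {\it automorphisms}, that is, autohomeomorphisms of $P$ which preserve $\mu$ and $\sim$.
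\end{definition}

Given a stage, let ${\cal B}$ be its algebra of saturated clopen sets. The quotient $X=P/\!\sim$ is a Boolean space, and we identify its clopen algebra with ${\cal B}$. Thus $\mu$ is a measure on $X$ and $G$ acts on $X$.

To define the next stage we need a one-to-one function $\ell$ which assigns a non-zero ordinal to each non-empty $c\in{\cal B}$. Let $T$ be the tree consisting of a root $r$ and, above $r$, a separate chain $\{(c,\xi):1\leq\xi\leq\ell(c)\}$ for each non-empty $c\in{\cal B}$. The node $(c,\xi)$ has height $\xi$. Put $c_r=P$ and $c_{(c,\xi)}=c$, and for $t\in T$ let $\hat t=\kappa\sqcup\{u\in T:u\leq t\}$. Define
\begin{align*}
Z&=G\times\omega\times(\kappa\sqcup T),\\
S&=\{(g,n,t,p):g\in G,\ n\in\omega,\ t\in T,\ p\in Y^{\hat t}\mbox{ admissible}\},\\
P'&=P\times Y^Z\times Y^S.
\end{align*}
Let $\mu'$ be the product of $\mu$ with a copy of $\nu$ on each new coordinate. We identify subsets of $P$ with their preimages in $P'$. For $s=(g,n,t,p)\in S$ let $J_s=\{g\}\times\{n\}\times\hat t$, an uncountable subset of $Z$, and define the {\it marker}
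$$F_s=\{x\in gc_t:x(g,n,u)=p(u)\mbox{ for all }u\in\hat t\}\subseteq P'.$$
We now collapse the coordinate $s$ over $F_s$. That is, $x\sim'y$ means that
$$x\res P\sim y\res P,\qquad x\res Z=y\res Z,\qquad x(s)=y(s)\mbox{ for all $s\in S$ with }x\notin F_s.$$
Since $gc_t\in{\cal B}$, the first two conditions imply that $x$ and $y$ lie on the same markers. So $\sim'$ is an equivalence relation. Let ${\cal B}'$ be its algebra of saturated clopen sets and let $X'=P'/\!\sim'$.

A {\it box} is a set of the form
$$W\cap\{x:x(s)\in V_s\mbox{ for }s\in\Phi\},\qquad W=c\cap\{x:x(j)\in V_j\mbox{ for }j\in\Psi\},$$
where $c\in{\cal B}$, the sets $\Psi\subseteq Z$ and $\Phi\subseteq S$ are finite, the $V_j$ and $V_s$ are clopen in $Y$, and $W\cap F_s=\emptyset$ for all $s\in\Phi$.

\begin{lemma}\label{boxes}
The members of ${\cal B}'$ separate inequivalent points, and they are exactly the finite disjoint unions of boxes.
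\end{lemma}

\begin{proof}
Boxes are saturated. If $x$ and $y$ violate one of the first two conditions for $\sim'$, a box with $\Phi=\emptyset$ separates them. Suppose that $x(s)\neq y(s)$ and $x\notin F_s$. There is a set $W$ as above which contains $x$ and misses $F_s$, so a box with $\Phi=\{s\}$ separates $x$ from $y$. By compactness the boxes generate ${\cal B}'$. Finally, the intersection of two boxes is a box, and the complement of a box is a finite disjoint union of boxes.
\end{proof}

The following maps permute the markers together with their coordinates, and so they are automorphisms of $(P',\mu',\sim')$.\medskip

{\bf L1)} The {\it lift} of $k\in G$ acts as $k$ on $P$. It moves the coordinate $(g,n,u)$ to $(kg,n,u)$ and the coordinate $(g,n,t,p)$ to $(kg,n,t,p)$.

{\bf L2)} An element $f\in H^{(Z)}$ acts trivially on $P$ and coordinatewise on $Y^Z$. It moves the coordinate $(g,n,t,p)$ to $(g,n,t,p')$, where $p'(u)=f_{(g,n,u)}(p(u))$.

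{\bf L3)} An element of $H^{(S)}$ acts trivially on $P\times Y^Z$ and coordinatewise on $Y^S$.\medskip

\begin{lemma}\label{step}
Let $G'$ be any group of automorphisms of $(P',\mu',\sim')$ containing the maps L1)--L3). If $\mu$ classifies $(X,G)$, then $\mu'$ classifies $(X',G')$.
\end{lemma}

\begin{proof}
Take a non-empty box and remove its conditions one at a time, first those indexed by $\Phi$ and then those indexed by $\Psi$, until only $c$ is left. Consider one such removal, of a condition on the coordinate $i$, and let $Q$ be the box that remains. For clopen $V\subseteq Y$ put $Q(V)=\{x\in Q:x(i)\in V\}\in{\cal B}'$. If $f\in H$, the map of type L2) or L3) which applies $f$ in the coordinate $i$ alone sends $Q(V)$ onto $Q(fV)$. So $H$-equivalent sets $V$ give $G'$-equivalent sets $Q(V)$.

In particular, if $V\neq\emptyset$ then $Q(V)$ has a subset equivalent to $Q=Q(Y)$. Hence our box has a subset equivalent to $c$, and by L1) it has a subset equivalent to $X'$. Thus $X'$ is $G'$-compressible.

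The map $V\mapsto[Q(V)]$ now induces a homomorphism on $\Gamma(Y,H)\cong\Z$, so $[Q(V)]=\nu(V)[Q]$. Therefore the class of our box is an integer multiple of $[c]$, and the natural homomorphism $\Gamma(X,G)\rightarrow\Gamma(X',G')$ is onto. Its composition with the map induced by $\mu'$ is an isomorphism, so the latter is an isomorphism too.
\end{proof}

\section{Main Construction}\label{main}

With $A$ and $\kappa$ as before, we construct a Boolean space $X$, a group $G$ acting on it and an $A$-valued measure $\mu$ such that:\medskip

i) $X$ is dyadic and $\mu$ classifies $(X,G)$.

ii) In the small version $X$ has weight $\kappa$.

iii) In the large version $X$ is homogeneous.

iv) Every autohomeomorphism of $X$ preserves $\mu$.\medskip

We define stages $(P_\alpha,\mu_\alpha,\sim_\alpha,G_\alpha)$ for $\alpha\leq\omega_1$, with algebras ${\cal B}_\alpha$ and quotients $X_\alpha$. Let $P_0=K$ and $\mu_0$ be as in Lemma \ref{start}, and let $\sim_0$ be equality. We start with the group $G_0$ of that lemma in the small version and with $G^*$ in the large version.

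To pass from $\alpha$ to $\alpha+1$ we use Section \ref{lifting}, with a function $\ell_\alpha$ and the resulting sets $T_\alpha$, $Z_\alpha$ and $S_\alpha$. We require the ranges of the $\ell_\alpha$ to be pairwise disjoint. At a limit ordinal we take the inverse limit of the cubes and the union of the measures, and we call two points equivalent if all their projections are. An element of $G_\alpha$ is lifted to later stages by iterating L1) and passing to limits.

In the large version $G_\beta$ is the group of all automorphisms of $(P_\beta,\mu_\beta,\sim_\beta)$. In the small version it is generated by the lifts of the earlier groups together with, for successor $\beta$, the maps L2) and L3). In the small version we also take the values of $\ell_\alpha$ between the ordinals $\kappa\cdot\alpha$ and $\kappa\cdot(\alpha+1)$. Then by induction ${\cal B}_\alpha$, $G_\alpha$, $T_\alpha$, $Z_\alpha$ and $S_\alpha$ all have size at most $\kappa$.

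From now on $P$, $\mu$, $\sim$, $G$, ${\cal B}$ and $X$ refer to stage $\omega_1$, and $q:P\rightarrow X$ is the quotient map. We regard the sets $Z_\alpha$ and $S_\alpha$ as pairwise disjoint and put $S=\bigcup_\alpha S_\alpha$. Thus $P_\alpha=K\times Y^{I_\alpha}$, where $I_\alpha=\bigcup_{\beta<\alpha}(Z_\beta\cup S_\beta)$. We identify subsets of $P_\alpha$ with their preimages in $P$, and say that these {\it depend only on} $P_\alpha$. By induction, two points $x,y$ of any $P_\alpha$ are equivalent if and only if they differ only in coordinates $s\in S$ for which $x\in F_s$. It follows that ${\cal B}_\alpha$ consists of those members of ${\cal B}$ which depend only on $P_\alpha$, and that ${\cal B}_\beta=\bigcup_{\alpha<\beta}{\cal B}_\alpha$ for limit $\beta$.

By induction $\mu_\alpha$ classifies $(X_\alpha,G_\alpha)$. At successor steps this is Lemma \ref{step}. At limit steps it holds because any two clopen sets come from a common earlier stage. This proves i).

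For iii), fix $x,y\in P$. We choose $k_\alpha\in G_\alpha$ with $k_\alpha(x\res P_\alpha)=y\res P_\alpha$, each projecting onto the earlier ones. We can start because $G^*$ is transitive. Given $k_\alpha$, lift it, correct the coordinates in $Z_\alpha$ by L2), and then correct those in $S_\alpha$ by L3). At limits take the inverse limit. The automorphism $k_{\omega_1}$ induces an autohomeomorphism of $X$ sending $q(x)$ to $q(y)$.

\begin{lemma}\label{thin}
Let $\alpha\leq\omega_1$, let $x\in P_\alpha$ and let $N\subseteq I_\alpha$ be countable. There is a $\sim_\alpha$-class all of whose points agree with $x$ on $K$ and on $N$. In particular ${\cal B}_\alpha\setminus\{\emptyset\}$ is a $\pi$-base of $P_\alpha$.
\end{lemma}

\begin{proof}
For $s\in N\cap S$ choose distinct coordinates $j_s\in J_s\setminus N$, which is possible since each $J_s$ is uncountable. Change $x$ in these coordinates so that the new point lies on no $F_s$ with $s\in N\cap S$. The class of the new point is as required. Thus every non-empty open set contains a class, and by compactness it contains a member of ${\cal B}_\alpha$ containing that class.
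\end{proof}

In the small version $P$ has weight and $\pi$-weight $\kappa$, so $|{\cal B}|=\kappa$ and ii) holds. The rest of this section proves iv). We first recover $P$ from $X$.

\begin{lemma}\label{normal}
For every $h_0\in Hom(X)$ there is $h\in Hom(P)$ with $qh=h_0q$.
\end{lemma}

\begin{proof}
By Lemma \ref{thin} the map $q$ is irreducible, so $R\mapsto q(R)$ is an isomorphism between the algebras of regular closed subsets of $P$ and of $X$. If $R'$ is the closure of $P\setminus R$, then the boundary of $q(R)$ is $q(R)\cap q(R')$. We claim that $R$ is clopen if and only if this boundary contains no non-empty $G_\delta$-subset of $X$.

Suppose that $R$ is clopen and that $O\subseteq X$ is a non-empty $G_\delta$. There are a point $x$ and a countable $N$ such that $q^{-1}O$ contains all points which agree with $x$ on $K$ and $N$. We may assume that $R$ depends only on $K$ and $N$. The class given by Lemma \ref{thin} is a point of $O$, and it misses either $R$ or $R'$. So $O$ is not contained in the boundary.

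Suppose that $R$ is not clopen, so that $D=R\cap R'\neq\emptyset$. Regular closed subsets of a Cantor cube depend on countably many coordinates, and hence so does $D$. Therefore $P\setminus D$ is $\sigma$-compact and, by Lemma \ref{thin}, $D$ contains a class. So $X\setminus q(P\setminus D)$ is a non-empty $G_\delta$ contained in $q(R)\cap q(R')$. This proves the claim.

By the claim, the automorphism that $h_0$ induces on the regular closed algebra of $P$ restricts to an automorphism of the clopen algebra of $P$. On ${\cal B}$ it agrees with $h_0$. Stone duality gives $h$.
\end{proof}

Fix such an $h$. Both $h$ and $h^{-1}$ preserve $\sim$, and we have to show that $h$ preserves $\mu$.

Order $S$ by letting $(g,n,t,p)\leq(g',n',t',p')$ if both belong to the same $S_\alpha$, $g=g'$, $n=n'$, $t\leq t'$ and $p\subseteq p'$. Then $S$ is a disjoint union of trees. The height of $(g,n,t,p)$ is that of $t$, and it is maximal if and only if $t$ is. For $x\in P$ let $S(x)=\{s\in S:x\in F_s\}$. This set is closed downwards, and for $s,s'\in S(x)$ we have $s\leq s'$ if and only if $J_s\subseteq J_{s'}$.

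\begin{lemma}\label{germs}
For each $x\in P$ and $s\in S(x)$ there is a unique $\theta_x(s)\in S(hx)$ such that $F_s$ and $h^{-1}F_{\theta_x(s)}$ coincide in a neighborhood of $x$. The map $\theta_x:S(x)\rightarrow S(hx)$ is an order isomorphism.
\end{lemma}

\begin{proof}
Let ${\cal L}$ be the lattice of closed sets generated by the clopen sets and the markers. For clopen $U\subseteq P$ let $U^\sim$ be its saturation, and let $\Phi_U$ be the finite set of coordinates in $S$ on which $U$ depends. Then
$$U^\sim=\bigcup_{\Phi\subseteq\Phi_U}\Big(U_\Phi\cap\bigcap_{s\in\Phi}F_s\Big),$$
where $U_\Phi$ is the clopen set of points which can be moved into $U$ by changing coordinates in $\Phi$. So $U^\sim\in{\cal L}$. Conversely $F_s=U^\sim\cap(P\setminus U)^\sim$ for $U=\{x:x(s)\in V\}$, where $V$ is any non-empty proper clopen subset of $Y$. Thus ${\cal L}$ is generated by the clopen sets and their saturations, and therefore $h{\cal L}={\cal L}$. So $h$ induces an isomorphism from the lattice of germs at $x$ of members of ${\cal L}$ onto the corresponding lattice at $hx$.

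Let ${\cal J}(x)$ be the family of finite unions of sets $J_s$ with $s\in S(x)$, including $\emptyset$. For $J\in{\cal J}(x)$ let $L(J)$ be the germ at $x$ of $\{y:y\res J=x\res J\}$. The germ of $F_s$ is $L(J_s)$, and the germs of members of ${\cal L}$ are the finite unions of germs $L(J)$. Moreover
$$L(J)\subseteq L(J^1)\cup\dots\cup L(J^k)\quad\Longleftrightarrow\quad J^i\subseteq J\mbox{ for some }i.$$
Indeed, if the right side fails, we can perturb $x$ slightly in one coordinate from each $J^i\setminus J$, because $Y$ has no isolated points. Hence the $L(J)$ are exactly the non-empty join-irreducible germs, and $h$ induces an isomorphism $({\cal J}(x),\subseteq)\rightarrow({\cal J}(hx),\subseteq)$.

If $s=(g,n,t,p)\in S(x)$, then every member of ${\cal J}(x)$ containing the coordinate $(g,n,t)$ includes $J_s$. So the sets $J_s$ are exactly the non-empty members of ${\cal J}(x)$ which are not the union of two smaller members. The isomorphism therefore maps these sets onto the corresponding sets at $hx$. Since $J_s$ determines $s$ within $S(x)$, the lemma follows.
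\end{proof}

By uniqueness, $\theta_y(s)=\theta_x(s)$ for all $y\in F_s$ close enough to $x$.

\begin{lemma}\label{label}
Suppose that $s\in S_\alpha\cap S(x)$ has third component $(c,\ell_\alpha(c))$. Then $\theta_x(s)$ belongs to $S_\alpha$ and has the same third component.
\end{lemma}

\begin{proof}
The map $\theta_x$ preserves heights, since $S(x)$ and $S(hx)$ are closed downwards. We claim that if $s'=(g,n,t,p)\in S(x)$ has positive height and is not maximal in $S$, then $\theta_x(s')$ is not maximal in $S$. Let $t^+$ be the immediate successor of $t$, and note that $c_{t^+}=c_t$. Change the coordinate $(g,n,t^+)$ of $x$ to a nearby value in $Ho$. We get a point $y$, as close to $x$ as we like, which lies on $F_{s^+}$ for some $s^+>s'$. Then $\theta_x(s')=\theta_y(s')<\theta_y(s^+)$, which proves the claim.

Applying the claim to $h^{-1}$, we see that $\theta_x(s)$ is maximal in $S$. Its height is $\ell_\alpha(c)$, and this ordinal determines both $\alpha$ and $c$.
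\end{proof}

For $\alpha<\omega_1$ and $n\in\omega$, with $e$ the identity of $G_\alpha$, let
$$E_{\alpha,n}=\{x\in P:x(e,n,u)=o\mbox{ for all }u\in\kappa\sqcup T_\alpha\}.$$
These conditions involve only coordinates in $Z_\alpha$, and different $n$ involve disjoint sets of coordinates. In particular $\bigcup_nE_{\alpha,n}$ is dense in $P$.

\begin{lemma}\label{local}
For each $\alpha$ and $n$ there are finitely many clopen sets $W_j\subseteq P$ covering $E_{\alpha,n}$, and elements $g_j\in G_\alpha$, such that for all $c\in{\cal B}_\alpha$
$$E_{\alpha,n}\cap W_j\cap c=E_{\alpha,n}\cap W_j\cap h^{-1}(g_jc).$$
\end{lemma}

\begin{proof}
Write $o$ also for constant functions with value $o$. Consider the elements $s_0=(e,n,r,o)$ and $s_c=(e,n,(c,\ell_\alpha(c)),o)$ of $S_\alpha$. Let $x\in E_{\alpha,n}$ and $x\in c\in{\cal B}_\alpha$. Then $s_0<s_c$ and both are in $S(x)$. By Lemma \ref{label}, $\theta_x(s_c)=(g,n',(c,\ell_\alpha(c)),p)\in S_\alpha$ for some $g$, $n'$ and $p$. Since $hx$ lies on this marker, $hx\in gc$.

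Now $\theta_x(s_0)<\theta_x(s_c)$, so $g$ is the first component of $\theta_x(s_0)$. Hence $g=g(x)$ does not depend on $c$, and it is a locally constant function of $x\in E_{\alpha,n}$. Applying the above also to complements, we get that $x\in c$ if and only if $hx\in g(x)c$. The lemma follows by compactness.
\end{proof}

\begin{lemma}\label{reflect}
There are arbitrarily large $\alpha<\omega_1$ with $h{\cal B}_\alpha={\cal B}_\alpha$.
\end{lemma}

\begin{proof}
Fix $\alpha<\omega_1$. Choose $\beta$ with $\alpha<\beta<\omega_1$ such that the countably many sets $W_j$ given by Lemma \ref{local} for $\alpha$ and all $n$ depend only on $P_\beta$. Let $d\in{\cal B}_\alpha$. For each $n$ the set
$$E_{\alpha,n}\cap h^{-1}d=\bigcup_j\big(E_{\alpha,n}\cap W_j\cap g_j^{-1}d\big)$$
depends only on $P_\beta$. The clopen set $h^{-1}d$ is the closure of the union of these sets, so it also depends only on $P_\beta$. Thus $h^{-1}{\cal B}_\alpha\subseteq{\cal B}_\beta$. The same argument applies to $h^{-1}$ in place of $h$. Iterate both $\omega$ times and take the supremum.
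\end{proof}

We can now prove iv). Fix $\alpha$ with $h{\cal B}_\alpha={\cal B}_\alpha$, and let $W_j$ and $g_j$ be given by Lemma \ref{local} for $E_{\alpha,0}$. Let $U_j$ be the projection of $E_{\alpha,0}\cap W_j$ to $P_\alpha$. Since $E_{\alpha,0}$ is the product of $P_\alpha$ with a non-empty closed set, the $U_j$ are clopen and cover $P_\alpha$. For $c\in{\cal B}_\alpha$, both $c$ and $h^{-1}(g_jc)$ depend only on $P_\alpha$, so
$$U_j\cap c=U_j\cap h^{-1}(g_jc).\eqno(**)$$

Suppose that $c\in{\cal B}_\alpha$ and $c\subseteq U_j$. By $(**)$ we have $hc\subseteq g_jc$, so the set $c'=g_j^{-1}(hc)\in{\cal B}_\alpha$ is contained in $c$. Applying $(**)$ to $c'$ gives $c'=c$. Thus $hc=g_jc$.

If $V\subseteq U_j$ is any clopen subset of $P_\alpha$, then by Lemma \ref{thin} the members of ${\cal B}_\alpha$ contained in $V$ have dense union in $V$. Hence $hV=g_jV$, and so $\mu(hV)=\mu(V)$. Every clopen subset of $P_\alpha$ is a finite disjoint union of such sets $V$, so $h$ preserves its measure. Since $\alpha$ can be taken arbitrarily large, $h$ preserves $\mu$, and iv) is proved.

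\section{Applications}\label{apps}

The first two theorems are theorems of $ZFC$.

\begin{theorem}\label{small}
Let $A$ be an abelian group, let $a\in A$ and let $\kappa\geq|A|+\aleph_1$. There is a dyadic $B$-homogeneous Boolean space $X$ of weight $\kappa$ with an isomorphism $\Gamma(X)\rightarrow A$ sending $[X]$ to $a$. If $\kappa\leq2^{\aleph_0}$ then $X$ is separable. In particular, there is a separable $B$-homogeneous Boolean space of weight $\aleph_1$ which is not $h$-homogeneous.
\end{theorem}

\begin{proof}
Apply Lemma \ref{crit} to the small version of the main construction. The resulting space is a clopen subset of the constructed one and contains a copy of it, so it has weight $\kappa$. It is also a continuous image of $2^\kappa$, which is separable when $\kappa\leq2^{\aleph_0}$.
\end{proof}

These bounds cannot be improved. The size of $\Gamma(X)$ is at most the weight of $X$, and if the weight is countable then $X$ is the Cantor set and $\Gamma(X)=0$. Also, a separable space has at most $2^{\aleph_0}$ clopen subsets.

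\begin{theorem}\label{large}
Let $A$ be an abelian group and let $a\in A$. There is a dyadic Boolean space $X$, both homogeneous and $B$-homogeneous, with an isomorphism $\Gamma(X)\rightarrow A$ sending $[X]$ to $a$. In particular, a Boolean space which is homogeneous and $B$-homogeneous need not be $h$-homogeneous.
\end{theorem}

\begin{proof}
Apply Lemma \ref{crit} to the large version. A non-empty clopen subset of a homogeneous Boolean space is homogeneous, since any two of its points can be interchanged together with small clopen neighborhoods.
\end{proof}

For instance, $A=\Z/n$ and $a=1$ give a homogeneous Boolean space $X$ whose non-empty clopen subsets fall into exactly $n$ homeomorphism types, those of the sums of $1,2,\dots,n$ copies of $X$.

For the last theorem we use de la Vega's construction \cite[Section 4]{dlv}, which we state in the form we need. Assume $\Diamond$. A continuous inverse sequence $\langle X_\alpha:\alpha\leq\omega_1\rangle$ is built by recursion, with $X_\alpha$ a Cantor set for $\alpha<\omega_1$. At each countable stage the earlier groups lift to $X_\alpha$ and act freely on it, and we may choose any countable group $G_\alpha$ which contains them and acts freely on $X_\alpha$. The construction then supplies closed sets $D_0,D_1$ which cover $X_\alpha$ and meet in a single point $p$, and it puts
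$$X_{\alpha+1}=\{(x,\varphi)\in X_\alpha\times2^{G_\alpha}:x\in gD_{\varphi(g)}\mbox{ for all }g\in G_\alpha\},$$
with $G_\alpha$ acting on the second factor by the left shift. Whatever groups are chosen, the following hold. The preimages of the non-empty clopen subsets of $X_0$ form a $\pi$-base in every $X_\alpha$. The limit $X_{\omega_1}$ is a Fedorchuk space. Every autohomeomorphism of $X_{\omega_1}$ agrees, on each piece of some finite clopen partition, with an element of $G=\bigcup_\alpha G_\alpha$.

\begin{theorem}\label{diamond}
Assume $\Diamond$. Let $A$ be an abelian group and let $a\in A$. There is a $B$-homogeneous Fedorchuk space $X$ with an isomorphism $\Gamma(X)\rightarrow A$ sending $[X]$ to $a$ if and only if $|A|\leq\aleph_1$.
\end{theorem}

\begin{proof}
The condition is necessary because $X$ is separable and $CH$ holds. For the converse write $A=\{a_\alpha:\alpha<\omega_1\}$, and let $A_\alpha$ be the subgroup generated by $\{a_\beta:\beta<\alpha\}$. Along with the groups we define $A_\alpha$-valued measures $\mu_\alpha$, each extending the earlier ones, so that $\mu_\alpha$ classifies $(X_\alpha,G_\alpha)$. Let $\mu_0=0$ and get $G_0$ from Lemma \ref{free}.

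Suppose that $\mu_\alpha$ and $G_\alpha$ are given. The fiber of $X_{\alpha+1}\rightarrow X_\alpha$ over $gp$ has two points, distinguished by $\varphi(g)$, and all other fibers are singletons. A continuous function $X_{\alpha+1}\rightarrow\Z$ depends on finitely many coordinates of $\varphi$, so it is constant on all but finitely many fibers. The characteristic function of $U_g=\{(x,\varphi):\varphi(g)=0\}$ jumps by $1$ on the fiber over $gp$ and is constant on all the others. Hence, for the groups of continuous integer-valued functions,
$$C(X_{\alpha+1},\Z)=C(X_\alpha,\Z)\oplus\bigoplus_{g\in G_\alpha}\Z\,1_{U_g}.$$
So $\mu_\alpha$ has a unique extension $\mu_{\alpha+1}$ with $\mu_{\alpha+1}(U_g)=a_\alpha$ for all $g$. It is $G_\alpha$-invariant because $kU_g=U_{kg}$. At limit stages we take the union of the measures.

For $0<\alpha<\omega_1$, the $\pi$-base property shows that $X_\alpha$ is $G_0$-compressible. The homomorphism $\Gamma(X_\alpha,G_0)\rightarrow A_\alpha$ induced by $\mu_\alpha$ is onto, since its image contains $a_\beta$ for all $\beta<\alpha$. So $\mu_\alpha$ is rich, and Lemma \ref{free}, applied to the union of the earlier groups, provides $G_\alpha$.

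In the end $\mu_{\omega_1}$ classifies $(X_{\omega_1},G)$. Every autohomeomorphism of $X_{\omega_1}$ is piecewise in $G$, so it preserves this measure. Now apply Lemma \ref{crit}, noting that an infinite clopen subset of a Fedorchuk space is a Fedorchuk space.
\end{proof}

By the remark from \cite{dlv} recalled in the introduction, Theorem \ref{diamond} cannot be proved in $ZFC$ for any $A\neq0$. Our method does not combine Theorems \ref{small} and \ref{large}, because in the large version the weight grows at least exponentially at each step. We do not know whether a homogeneous counterexample to Matveev's question can be separable, or can have weight $\aleph_1$.

\end{document}
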